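\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,cite,hyperref}
\numberwithin{equation}{section}

\newcommand{\psibar}{{\bar{\psi}}}
\newcommand{\scrd}{{\mathcal{D}}}
\newcommand{\scrf}{{\mathcal{F}}}
\newcommand{\scro}{{\mathcal{O}}}
\newcommand{\scrs}{{\mathcal{S}}}
\newcommand{\nv}{{\bf n}}
\newcommand{\OSP}{\mathop{\rm OSP}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\def\proof{\par\medskip\noindent{\sc Proof.\ }}
\newcommand{\qed}{\quad $\Box$ \par\medskip}

\begin{document}

\title{Fermionic Delta Functions \\ and Spanning Hyperforests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
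Caracciolo, Sokal and Sportiello proved that certain non-Gaussian Grassmann
integrals attached to a hypergraph generate its spanning hyperforests.
We give a short proof of their theorem, with arbitrary vertex and hyperedge
parameters. The interaction on a hyperedge is a fermionic delta function
multiplied by a one-site mass term. Integration against the delta function
contracts the hyperedge, and gives zero if the hyperedge closes a cycle.
What remains is a one-site Gaussian integral for each hypertree.
The same argument evaluates the correlation functions.
\end{abstract}

PACS: 05.50.+q, 02.10.Ox

\medskip

Keywords: Hypergraph, hyperforest, matrix-tree theorem, Grassmann integral,
delta function, Fortuin--Kasteleyn representation.

\section{Introduction}
\label{sec:intro}

The matrix-tree theorem \cite{Kirchhoff} counts the spanning trees of a graph
by a determinant, or equivalently by a Gaussian integral over Grassmann
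variables \cite{Abdesselam}. Caracciolo, Jacobsen, Saleur, Sokal and
Sportiello \cite{CJSSS} found that a four-fermion perturbation of this integral
counts unrooted spanning forests, and Caracciolo, Sokal and Sportiello
\cite{CSS} extended the result to hypergraphs. These representations have been
used to enumerate hyperforests \cite{BCS} and to decide in which dimensions
random forests percolate \cite{BCHS,BCH}. Our purpose is to give a simpler
proof of the hypergraph theorem.

We first state it. Let $G=(V,E)$ be a hypergraph, with Grassmann generators
$\psi_i,\psibar_i$ at each vertex. For $A \subseteq V$ put
$\tau_A = \prod_{i\in A} \psibar_i\psi_i$ and
\begin{equation}
   f_A^{(\lambda)} \;=\; \lambda(1-|A|)\,\tau_A
   \,+\, \sum_{i\in A} \tau_{A\setminus i}
   \,-\, \sum_{\substack{i,j\in A\\ i\neq j}}
         \psibar_i\psi_j\,\tau_{A\setminus\{i,j\}} \;.
 \label{eq.f}
\end{equation}
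Given parameters $t_i$ on the vertices and $w_A,\lambda_A$ on the hyperedges
(complex numbers or commuting indeterminates), consider the action
\begin{equation}
   \scrs \;=\; \sum_{i\in V} t_i\,\psibar_i\psi_i
         \,+\, \sum_{A\in E} w_A f_A^{(\lambda_A)} \;.
 \label{eq.action}
\end{equation}
The main theorem of \cite{CSS}, numbered 5.4 there, is the identity
\begin{equation}
   \int\! \scrd(\psi,\psibar)\, e^{\scrs}
   \;=\; \sum_{F\in\scrf(G)} w_F \prod_{\alpha} m(F_\alpha) \;.
 \label{eq.main}
\end{equation}
Here $\scrf(G)$ is the set of spanning hyperforests of $G$, the $F_\alpha$ are
the components of $F$, the weight $w_F$ is $\prod_{A\in F} w_A$, and the
\emph{mass} of a hypertree $T$ is
\begin{equation}
   m(T) \;=\; \sum_{i\in V(T)} t_i \,-\, \sum_{A\in E(T)} (|A|-1)\lambda_A \;.
 \label{eq.mass}
\end{equation}
Theorem~6.3 of \cite{CSS} is a companion formula for correlation functions,
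stated for constant $\lambda_A$.

Two proofs are given in \cite{CSS}. The algebraic one begins with a
multiplication rule for the $f_A^{(\lambda)}$. The rule is iterated along a
connected ordering of the hyperedges, with the help of an Euler-type inequality
for hypergraphs, and this produces one element $f_C^{(\lambda)}$ per component,
with $\lambda$ a weighted average of the $\lambda_A$. A second induction then
integrates these elements vertex by vertex. The graphical proof
\cite[Appendix~B]{CSS}, which also treats more general actions, classifies all
the monomials in the expansion of $e^{\scrs}$ and cancels bosonic against
fermionic cycles. The other proofs known to us concern ordinary graphs.
That of \cite{CJSSS} relies on the principal-minors matrix-tree theorem.
Bauerschmidt, Crawford, Helmuth and Swan \cite[Section~2]{BCHS} remove leaves
by means of supersymmetric Ward identities. Disertori, Dur\'an Fern\'andez and
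Fresta \cite[Appendix~B]{DDF} combine a Hubbard--Stratonovich transformation
with the matrix-tree theorem.

The present proof rests on the factorization
\begin{equation}
   f_A^{(\lambda)} \;=\; e^{-\lambda(|A|-1)\psibar_a\psi_a}
   \prod_{j\in A\setminus a} (\psibar_j-\psibar_a)(\psi_j-\psi_a) \;,
 \label{eq.key}
\end{equation}
valid for any $a \in A$. The product is a delta function that sets all the
variables on $A$ equal, and the exponential is a mass term. A set of
hyperedges therefore contributes zero if it contains a cycle, because some
constraint is then imposed twice. Otherwise each component collapses to one
site, where the masses add up to \eqref{eq.mass}. To make this precise we need
only the expansion of the product in \eqref{eq.key} and one induction on the
number of hyperedges. The multiplication rule, the ordering, the inequality,
the averages and the integration formulae of \cite{CSS} all drop out, and
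neither supersymmetry nor the matrix-tree theorem is used.

Several ingredients are old. The fermionic delta function is a standard tool
of Berezin's calculus \cite{Berezin}. The plan of expanding in delta functions
and then summing over one spin per cluster is that of Fortuin and Kasteleyn
\cite{FK}, applied to hypergraphs by Grimmett \cite{Grimmett}. The linear
dependence of differences around a cycle underlies the Cauchy--Binet proof of
the matrix-tree theorem, and products of such differences are the boundary
elements of Orlik and Solomon \cite{OS}. Closest to \eqref{eq.key} are two
statements in \cite{CSS} itself. Its Section~7 writes $f_A^{(\lambda)}$ as a
product of two-site factors, as a consequence of the multiplication rule; and
its Lemma~6.1, which lists the moments of a single $f_A^{(\lambda)}$, can be
read with hindsight as a delta-function property. Our contribution is to
obtain \eqref{eq.key} directly from the definition and to let contraction do
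the rest. We are not aware of an earlier proof of \eqref{eq.main} along these
lines.

\bigskip

Section~\ref{sec:graph} fixes the terminology for hypergraphs.
Section~\ref{sec:delta} introduces the delta function and establishes
\eqref{eq.key}. The proof of \eqref{eq.main} is completed in
Section~\ref{sec:integrals}, where an arbitrary observable is allowed in the
integrand. In Section~\ref{sec:corrfn} we read off the correlation functions.
Section~\ref{sec:osp}, on which nothing else depends, relates the proof to the
algebra and the supersymmetry studied in \cite{CSS}. No result is quoted from
the literature in any of the proofs.

\section{Hypergraphs and hyperforests}
\label{sec:graph}

A \emph{hypergraph} $G=(V,E)$ consists of a finite set $V$ of vertices and a
set $E$ of subsets of $V$, the \emph{hyperedges}, each with at least two
elements. A \emph{path} is a sequence $(v_0,A_1,v_1,\ldots,A_k,v_k)$ of
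distinct vertices and distinct hyperedges with $v_{r-1},v_r\in A_r$ for all
$r$. A \emph{cycle} is defined in the same way, except that $v_k=v_0$ and
$k\ge 2$. Two vertices belong to the same \emph{component} when some path joins
them. A hypergraph without cycles is a \emph{hyperforest}, and its components
are \emph{hypertrees}. We regard a subset $F\subseteq E$ as the spanning
subhypergraph $(V,F)$, so that isolated vertices count as components.

\begin{lemma}
 \label{lem.add}
Let $F'$ be a hyperforest and let $A$ be a hyperedge not in $F'$. Then
$F'\cup\{A\}$ is a hyperforest if and only if the vertices of $A$ lie in $|A|$
different components of $F'$.
\end{lemma}

\proof
A cycle of $F'\cup\{A\}$ must use $A$, so it is the same thing as a path in
$F'$ between two distinct vertices of $A$, closed up by $A$.
\qed

\section{A fermionic delta function}
\label{sec:delta}

We work in the Grassmann algebra generated by the anticommuting variables
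$\psi_i,\psibar_i$ ($i\in V$). Even elements commute with everything, and
linear combinations of the generators square to zero. Every element has a
unique expression $\Phi_0+\psi_i\Phi_1+\psibar_i\Phi_2+\psibar_i\psi_i\Phi_3$
in which the $\Phi_r$ do not involve site $i$, and its integral
$\int d\psi_i\,d\psibar_i$ is by definition $\Phi_3$. Integrations at different
sites commute, and $\int\scrd(\psi,\psibar)$ denotes integration at all sites.
In particular,
\begin{equation}
   \int\! d\psi_i\,d\psibar_i\; e^{m\psibar_i\psi_i} \;=\; m \;,\qquad
   \int\! d\psi_i\,d\psibar_i\; \psibar_i\psi_i\, e^{m\psibar_i\psi_i}
   \;=\; 1 \;.
 \label{eq.onesite}
\end{equation}

For two sites $i,j$, define the even element
\begin{equation}
   \Delta_{ij} \;=\; (\psibar_j-\psibar_i)(\psi_j-\psi_i) \;.
\end{equation}
Clearly
\begin{equation}
   \Delta_{ii} \;=\; 0 \qquad\hbox{and}\qquad \Delta_{ij}^2 \;=\; 0 \;.
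 \label{eq.zero}
\end{equation}
Write $\Phi|_{j\to i}$ for the result of substituting $\psi_i,\psibar_i$ for
$\psi_j,\psibar_j$ in $\Phi$. The following well-known property explains why
$\Delta_{ij}$ is called a delta function.

\begin{lemma}
 \label{lem.delta}
If $i\neq j$, then
$\int d\psi_j\,d\psibar_j\;\Delta_{ij}\,\Phi = \Phi|_{j\to i}$
for every $\Phi$.
\end{lemma}

\proof
Since $\Delta_{ij}$ annihilates $\psi_j-\psi_i$ and $\psibar_j-\psibar_i$, we
have $\Delta_{ij}\Phi=\Delta_{ij}\,\Phi|_{j\to i}$. The last factor does not
involve site $j$, and $\int d\psi_j\,d\psibar_j\,\Delta_{ij}=1$.
\qed

In each hyperedge $A$ choose any vertex $a=a(A)$, and put
$\Delta_A=\prod_{j\in A\setminus a}\Delta_{aj}$.

\begin{lemma}
 \label{lem.factor}
We have $f_A^{(\lambda)} = e^{-\lambda(|A|-1)\psibar_a\psi_a}\,\Delta_A$.
\end{lemma}

\proof
Let $B=A\setminus a$, and multiply out the factors
$\Delta_{aj}=\psibar_j\psi_j+\psibar_a\psi_a-\psibar_j\psi_a-\psibar_a\psi_j$
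for $j\in B$. A nonzero term contains each of $\psi_a,\psibar_a$ at most once,
so
\begin{equation}
   \Delta_A \;=\; \tau_B
   + \sum_{j\in B}
     (\psibar_a\psi_a-\psibar_j\psi_a-\psibar_a\psi_j)\,\tau_{B\setminus j}
   + \sum_{\substack{i,j\in B\\ i\neq j}}
     \psibar_i\psi_a\psibar_a\psi_j\,\tau_{B\setminus\{i,j\}} \;.
 \label{eq.expand}
\end{equation}
The summand in the last sum equals
$-\psibar_i\psi_j\,\tau_{A\setminus\{i,j\}}$, so \eqref{eq.expand} is term by
term the case $\lambda=0$ of \eqref{eq.f}. It also shows that
$\psibar_a\psi_a\,\Delta_A=\tau_A$. Hence
$f_A^{(\lambda)}=[1-\lambda(|A|-1)\psibar_a\psi_a]\,\Delta_A$.
\qed

\section{Grassmann integrals as sums over spanning hyperforests}
\label{sec:integrals}

Given $F\subseteq E$, introduce one pair $\psi_\alpha,\psibar_\alpha$ for each
component $F_\alpha$, and let $\int\scrd_F$ denote integration over these
pairs. Let $[i]$ be the label of the component containing the vertex $i$. The
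\emph{contraction} $\Phi/F$ of an element $\Phi$ is obtained by substituting
$\psi_{[i]},\psibar_{[i]}$ for $\psi_i,\psibar_i$ at every vertex. Like any
such substitution, it respects sums and products.

\begin{proposition}
 \label{prop.contract}
For every $F\subseteq E$ and every $\Phi$,
\begin{equation}
   \int\! \scrd(\psi,\psibar)\,\Bigl(\prod_{A\in F}\Delta_A\Bigr)\,\Phi
   \;=\;
   \begin{cases}
      \displaystyle\int\! \scrd_F\; \Phi/F
          & \hbox{if $F$ is a hyperforest,} \\[2mm]
      0   & \hbox{otherwise.}
   \end{cases}
\end{equation}
\end{proposition}

\proof
We use induction on $|F|$, the case $F=\emptyset$ being trivial. Write
$F=F'\cup\{A\}$ with $A\notin F'$, and apply the inductive hypothesis to $F'$
and $\Delta_A\Phi$. If $F'$ has a cycle, then so does $F$, and the integral is
zero. Otherwise the integral equals
\begin{equation}
   \int\! \scrd_{F'}\,
   \Bigl(\prod_{j\in A\setminus a}\Delta_{[a][j]}\Bigr)\;\Phi/F' \;,
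\end{equation}
where the brackets refer to components of $F'$. Now use Lemma~\ref{lem.add}.
If $F$ has a cycle, two vertices of $A$ have the same label. The product then
contains either $\Delta_{[a][a]}$ or a repeated factor, and vanishes by
\eqref{eq.zero}. If $F$ is a hyperforest, the labels are distinct, and we
integrate over the sites $[j]$, $j\in A\setminus a$, by Lemma~\ref{lem.delta}.
This merges them all into $[a]$, leaving $\int\scrd_F\,\Phi/F$.
\qed

\begin{theorem}
 \label{thm.main}
Let $G=(V,E)$ be a hypergraph, and let the parameters $t_i,w_A,\lambda_A$ in
\eqref{eq.action} be arbitrary. Then, for every $\Phi$,
\begin{equation}
   \int\! \scrd(\psi,\psibar)\;\Phi\, e^{\scrs}
   \;=\; \sum_{F\in\scrf(G)} w_F \int\! \scrd_F\;(\Phi/F)\,
         \exp\Bigl[\sum_\alpha m(F_\alpha)\,\psibar_\alpha\psi_\alpha\Bigr] \;.
 \label{eq.master}
\end{equation}
In particular, the identity \eqref{eq.main} holds.
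\end{theorem}

\proof
By Lemma~\ref{lem.factor} and \eqref{eq.zero}, each $f_A^{(\lambda_A)}$ squares
to zero, so its contribution to $e^{\scrs}$ is the factor
$1+w_Af_A^{(\lambda_A)}$. Multiplying out and using Lemma~\ref{lem.factor}
again,
\begin{equation}
   e^{\scrs} \,=\, \sum_{F\subseteq E} w_F \Bigl(\prod_{A\in F}\Delta_A\Bigr)
   \exp\Bigl[\sum_{i\in V} t_i\psibar_i\psi_i
     -\sum_{A\in F}(|A|-1)\lambda_A\,\psibar_{a(A)}\psi_{a(A)}\Bigr] \;.
\end{equation}
Contraction by a hyperforest $F$ turns the exponent into
$\sum_\alpha m(F_\alpha)\psibar_\alpha\psi_\alpha$, so
Proposition~\ref{prop.contract} gives \eqref{eq.master}. For $\Phi=1$ the
remaining integral is $\prod_\alpha m(F_\alpha)$, by \eqref{eq.onesite}.
\qed

This completes the proof. The other forms of the theorem given in \cite{CSS}
are specializations. By Lemma~\ref{lem.add}, each hyperedge $A$ added in
building a hypertree $T$ lowers the number of components by $|A|-1$. Thus
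$\sum_{A\in E(T)}(|A|-1)=|V(T)|-1$, and we obtain:

\begin{corollary}
 \label{cor.special}
If $\lambda_A=\lambda$ for all $A$, then
\begin{equation}
   \int\! \scrd(\psi,\psibar)\, e^{\scrs}
   \;=\; \sum_{F\in\scrf(G)} w_F \prod_\alpha
   \Bigl(\lambda+\sum_{i\in V(F_\alpha)}(t_i-\lambda)\Bigr) \;.
\end{equation}
\end{corollary}

\noindent
When all $t_i=\lambda$, this counts unrooted hyperforests with weight $\lambda$
per component. When $\lambda=0$, it counts rooted hyperforests with weight
$t_i$ for a root at $i$.

\section{Correlation functions}
\label{sec:corrfn}

Let $I=(i_1,\ldots,i_k)$ and $J=(j_1,\ldots,j_k)$ each be a sequence of
distinct vertices; the two sequences may overlap. Put
$\scro_{I,J}=\psibar_{i_1}\psi_{j_1}\cdots\psibar_{i_k}\psi_{j_k}$.
Following \cite{CSS}, write $F\sim(I,J)$ if every component of $F$ contains
either no entry of $I$ or $J$, or exactly one entry of each. In that case let
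$\pi_F$ be the permutation of $\{1,\ldots,k\}$ determined by
$[j_{\pi_F(r)}]=[i_r]$.

\begin{theorem}
 \label{thm.corr}
For arbitrary parameters $t_i,w_A,\lambda_A$,
\begin{equation}
   \int\! \scrd(\psi,\psibar)\;\scro_{I,J}\, e^{\scrs}
   \;=\; \sum_{\substack{F\in\scrf(G)\\ F\sim(I,J)}} \sgn(\pi_F)\; w_F
   \prod_{\alpha\colon\, V(F_\alpha)\cap I=\emptyset} m(F_\alpha) \;.
\end{equation}
\end{theorem}

\proof
Take $\Phi=\scro_{I,J}$ in \eqref{eq.master}, so that
$\Phi/F=\psibar_{[i_1]}\psi_{[j_1]}\cdots\psibar_{[i_k]}\psi_{[j_k]}$.
The exponential supplies variables only in pairs $\psibar_\alpha\psi_\alpha$.
Hence the integral vanishes unless the labels $[i_r]$ are distinct and the
labels $[j_r]$ are a rearrangement of them, that is, unless $F\sim(I,J)$.
In that case, permuting the unbarred variables gives
$\Phi/F=\sgn(\pi_F)\prod_r\psibar_{[i_r]}\psi_{[i_r]}$.
By \eqref{eq.onesite}, these $k$ components contribute $1$ each, and every
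other component contributes its mass.
\qed

\noindent
For constant $\lambda_A$ this is Theorem~6.3 of \cite{CSS}.

\section{The product rule and $\OSP(1|2)$ symmetry}
\label{sec:osp}

Since the vertex $a$ in Lemma~\ref{lem.factor} is arbitrary, the multiplication
rule \cite[Lemma~4.1]{CSS} can be seen by inspection. Let $A$ and $B$ be
hyperedges, and factorize both at a common vertex $a$. If they share a second
vertex $b$, then both contain the factor $\Delta_{ab}$, so
$f_A^{(\lambda)}f_B^{(\lambda')}=0$. If not, then
$\Delta_A\Delta_B=\Delta_{A\cup B}$ and the exponents add, so
$f_A^{(\lambda)}f_B^{(\lambda')}=f_{A\cup B}^{(\lambda'')}$ with
\begin{equation}
   (|A\cup B|-1)\lambda'' \;=\; (|A|-1)\lambda+(|B|-1)\lambda' \;.
\end{equation}
The weighted averages of \cite{CSS} thus express the additivity of mass.

The factorization also displays the supersymmetry. Let $\lambda\neq 0$ and
$\sigma_i=1-\lambda\psibar_i\psi_i=e^{-\lambda\psibar_i\psi_i}$. The
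$\OSP(1|2)$-invariant scalar product of \cite{CJSSS,CSS} is
$\nv_i\cdot\nv_j=\sigma_i\sigma_j+\lambda(\psibar_i\psi_j-\psi_i\psibar_j)$,
and multiplying out gives $1-\nv_a\cdot\nv_j=\lambda\sigma_a\Delta_{aj}$.
Lemma~\ref{lem.factor} therefore becomes
\begin{equation}
   f_A^{(\lambda)} \;=\; \prod_{j\in A\setminus a}
   \frac{1-\nv_a\cdot\nv_j}{\lambda} \;,
\end{equation}
the manifestly invariant form found in \cite[Section~7]{CSS}.

Finally, the exponent $-\lambda(|A|-1)$ has a simple meaning. Give each site
the measure $d\mu_i=d\psi_i\,d\psibar_i\,e^{\lambda\psibar_i\psi_i}$, whose
total volume is $\lambda$. By Lemmas~\ref{lem.delta} and \ref{lem.factor},
\begin{equation}
   \int \Bigl(\prod_{j\in A\setminus a} d\mu_j\Bigr)\, f_A^{(\lambda)}\,\Phi
   \;=\; \Phi|_{j\to a \;\,(j\in A\setminus a)} \;,
\end{equation}
because the exponential in $f_A^{(\lambda)}$ cancels the $|A|-1$ densities.
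So $f_A^{(\lambda)}$ is the normalized delta function on $A$ for this measure,
and plays the part of the Kronecker delta in the hypergraph Potts model
\cite{Grimmett}. The volume $\lambda$ replaces the number of colors $q$, and a
redundant constraint has the value $0$ instead of $1$.

\section{Conclusions}
\label{sec:concl}

The Grassmann representation of spanning hyperforests is a Fortuin--Kasteleyn
expansion for a spin whose delta function vanishes at coinciding points. Once
this is recognized, the formulae of \cite{CSS} for the partition function and
the correlation functions both follow from Proposition~\ref{prop.contract} and
the one-site integrals \eqref{eq.onesite}, and \eqref{eq.master} extends them
to every observable. We have not treated the wider class of actions in
\cite[Appendix~B]{CSS}, where each monomial of \eqref{eq.f} has its own
coefficient. For those actions the interaction is in general not a delta
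function, and components containing a cycle do contribute.

\end{document}
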